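\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{example}{\bf Example}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\,{\rm d}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\Go}{\Rightarrow}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title{Gaussian Tail Exponents for Many-server Queues with Reneging\\ in the Halfin--Whitt Regime}
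\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the tail of the diffusion-scaled stationary queue length of a $GI/GI/n+GI$ queue in the Halfin--Whitt regime. Dai and He conjectured a Gaussian tail whose exponent involves only two moments of the service time. Goldberg, Mukherjee and Li disproved this by computing the exponent for Poisson arrivals, two-phase hyperexponential service times and a small abandonment rate, which left the general case open. We prove that the exponent exists for every service-time density with finite variance, and identify it as the value of an explicit variational problem. We solve this problem in closed form for all service times with decreasing hazard rate, at every abandonment rate, and for all light-tailed service times at small abandonment rates. For Poisson arrivals we also solve it for all two-phase service times, and for all service times with increasing hazard rate at large abandonment rates. In the last case a different formula holds, because a long queue is produced more cheaply by first letting servers idle. For Poisson arrivals the exponent of the number of idle servers is always $1/2$.
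\medskip

\noindent{\bf AMS subject classifications:} Primary: 60K25, 60F10; Secondary: 60F17, 60K05, 90B22.

\noindent{\bf Keywords:} Many-server queues; Customer abandonment; Offered waiting times; Double-ended queues; Stationary distribution; Large deviations; Halfin--Whitt regime.
\end{abstract}

\section{Introduction}

Consider $n$ identical servers fed by one first-come-first-served line. Customers arrive in a renewal process, have i.i.d.\ service times of mean one, and abandon when their wait reaches an i.i.d.\ patience time. In the Halfin--Whitt regime \cite{HW} the arrival rate is $n-\beta\sqrt n+o(\sqrt n)$, and the stationary number of customers differs from $n$ by an amount of order $\sqrt n$. Let $W$ be a weak limit of this difference divided by $\sqrt n$. The problem treated here is to find
\begin{equation}\label{problem}
J_+=-\lim_{y\to\infty}y^{-2}\log\PP(W>y).
\end{equation}
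We show that the limit exists whenever the service time $S$ has a density and finite variance, and we give a variational formula for it. Let $\theta>0$ be the patience-time density at zero, and let $c_a^2$ and $c_s^2$ be the squared coefficients of variation of the inter-arrival and service times. For large classes of service times the formula reduces to
\begin{equation}\label{intro-formula}
\frac1{2J_+}=\frac{c_a^2-1}{2\theta}+\frac1{\theta\,(1-\E e^{-\theta S})}-\frac1{\theta^2}.
\end{equation}
We also show that \eqref{intro-formula} is not universal. With Poisson arrivals and large $\theta$, it fails for every non-exponential service time with increasing hazard rate, and we find the formula that replaces it.

In the Markovian model, $W$ has a piecewise Gaussian density \cite{GMR}. Without abandonment the tail is exponential, with rate $2\beta/(c_a^2+c_s^2)$ in the cases settled in \cite{GM,GG}. Gamarnik and Stolyar \cite{GS} proved sub-Gaussian bounds for multiclass Markovian systems with abandonment, without identifying the exponent. Dai and He \cite{DH13}, who need the tail to choose the reference density in their numerical method, conjectured that $J_+=\theta/(c_a^2+c_s^2)$. Dai, Dieker and Gao \cite{DDG} proved convergence of the stationary distributions for phase-type service times and exponential patience times. The closest work to ours is that of Goldberg, Mukherjee and Li \cite{GML}. They computed \eqref{problem} for the $M/H_2/n+M$ queue when $\theta$ is below both service rates, and found that it differs from the conjectured value. To our knowledge, no other case with non-exponential service times was known. Our closed form for decreasing hazard rates contains their setting, and allows any $\theta$, any number of hyperexponential phases, renewal arrivals and general patience times.

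Our starting point is the method that Liu \cite{Liu} uses for double-ended queues, which has roots in \cite{RW,DH10}. A customer who will eventually abandon is counted as lost on arrival. This count is a martingale plus a sum over offered waiting times, and those are asymptotically proportional to the queue length. A many-server system is a double-ended queue too, with waiting customers at one end and idle servers at the other. Its second arrival stream consists of the earlier matches, delayed by service times. We carry out the method in stationarity and obtain a convolution equation on the whole line, the stationary form of the finite-horizon limits in \cite{Reed,MM}. Gaussian large deviations then give the variational formula.

To solve the variational problem we use the double-ended structure again: at each time, matches occur at the rate of one of the two streams. This yields an energy inequality for the customers in service (Lemma \ref{energy}), which is the main new ingredient. The energy is a quadratic relative of the entropy used for fluid models in \cite{AKKR}; see also the Lyapunov functions in \cite{DG}. Comparison with a system whose servers never idle is the theme of \cite{GG,GML}, although we do not use their couplings. Outside the cases listed in Section \ref{sec:results}, we obtain the variational formula and explicit bounds, but no closed form.

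Section \ref{sec:model} describes the model and Section \ref{sec:AF} lists the assumptions. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs} and the Appendix.

Our notation is as follows. We write $a^+=\max\{a,0\}$, $a^-=\max\{-a,0\}$ and $\|y\|_{s,t}=\sup_{s\le r\le t}|y(r)|$. For $\phi$ on $[0,\infty)$ and $y$ on $\RR$, let $(\phi*y)(t)=\int_0^\infty\phi(s)y(t-s)\D s$. In convolutions and Fourier transforms, functions on $[0,\infty)$ are extended by zero. The Fourier transform is $\tilde y(\omega)=\int e^{-i\omega t}y(t)\D t$. The space $H^1$ consists of the absolutely continuous $y:\RR\to\RR$ with $y,y'\in L^2$. Weak convergence of processes, written $\Go$, is locally uniform on $\RR$. A sequence is $C$-tight if it is tight and all its limits are continuous.

\section{Queueing model}\label{sec:model}

Fix the number of servers $n$. Customers are indexed by $k\in\ZZ$ and arrive at times $\dots<t_0\le0<t_1<\cdots$. Customer $k$ has patience time $d_k$ with distribution function $F$, and service time $S_k$ with distribution function $G$. Put $\bar G=1-G$. The \emph{offered waiting time} $w_k$ is the wait that customer $k$ would have with unlimited patience, and $b_k=t_k+w_k$. The set of customers who are served is $\cla=\{k:d_k>w_k\}$. The first-come-first-served rule reads
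\begin{equation}\label{fcfs}
b_k=\inf\big\{t\ge t_k:\ \#\{j\in\cla:\ j<k,\ b_j+S_j>t\}<n\big\}.
\end{equation}
In particular, $b_k$ is nondecreasing in $k$. Let $\clf_k$ be generated by all arrival times and by $(w_j,d_j,S_j)$, $j\le k$. By \eqref{fcfs}, $w_k$ is $\clf_{k-1}$-measurable.

\begin{definition}
A stationary regime is a time-stationary marked point process $\{(t_k,w_k,d_k,S_k)\}$ with finite marks that satisfies \eqref{fcfs}, and in which each $(d_k,S_k)$ has law $F\otimes G$ and is independent of $\clf_{k-1}$.
\end{definition}

Define $N$ and $R$ by $N(0)=R(0)=0$ and, for $s<t$,
\[
N(t)-N(s)=\#\{k:s<t_k\le t\},\qquad R(t)-R(s)=\#\{k\notin\cla:s<t_k\le t\}.
\]
Thus $R$ counts, at their arrival times, the customers who will abandon. Let
\[
Q(t)=\#\{k\in\cla:t_k\le t<b_k\},\qquad K=N-R-Q.
\]
Here $Q$ counts the waiting customers who will be served, and the increments of $K$ count entries into service. Let $I(t)$ be the number of idle servers. No server idles while a customer waits, so
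\begin{equation}\label{compl}
Q(t)I(t)=0.
\end{equation}
Finally, $X(t)$ denotes the total number of customers in the system minus $n$.

\section{Asymptotic framework}\label{sec:AF}

For each $n$ we take any stationary regime of the $n$-server system. Processes receive a superscript $n$, which we omit from the marks. The distributions $F$ and $G$ do not depend on $n$. The following assumptions hold throughout.

\begin{assumption}[Inter-arrival times]\label{arrival}
$N^n(t)=N^0(\lambda^nt)$, where $N^0$ is a stationary renewal process whose inter-arrival times are positive, with mean $1$ and variance $c_a^2<\infty$.
\end{assumption}

\begin{assumption}[Heavy traffic]
$\beta^n=(n-\lambda^n)/\sqrt n$ converges to some $\beta\in\RR$.
\end{assumption}

\begin{assumption}[Service times]
$G$ has a density $g$, mean $1$ and variance $c_s^2<\infty$.
\end{assumption}

\begin{assumption}[Patience times]\label{patience}
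$F$ has a finite mean, $F(0)=0$, and $F(y)/y\to\theta\in(0,\infty)$ as $y\downarrow0$.
\end{assumption}

\begin{remark}\hfill
\begin{itemize}
\item[(i)] A stationary regime exists if the inter-arrival times are unbounded, as they are for Poisson arrivals. Indeed, customer $j$ leaves by time $t_j+d_j+S_j$. A positive fraction of the customers $k$ have $\sup_{j<k}(t_j+d_j+S_j)<t_k$, and one can start \eqref{fcfs} from an empty system at each of them.
\item[(ii)] Our results apply to every weak limit point of the scaled stationary distributions. In the setting of \cite{DDG} there is only one, and it is the variable studied in \cite{GML} when the queue is $M/H_2/n+M$.
\end{itemize}
\end{remark}

\section{Main results}\label{sec:results}

The diffusion-scaled processes are
\[
\hat N^n(t)=\frac{N^n(t)-\lambda^nt}{\sqrt n},\qquad (\hat X^n,\hat Q^n,\hat I^n,\hat R^n)=\frac1{\sqrt n}(X^n,Q^n,I^n,R^n).
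\]
Define
\[
\kappa=g-\theta\bar G,\qquad f(\omega)=\frac{c_a^2|1-\tilde g(\omega)|^2+1-|\tilde g(\omega)|^2}{\omega^2},\qquad
\|z\|_f^2=\frac1{2\pi}\int_\RR\frac{|\tilde z(\omega)|^2}{f(\omega)}\D\omega .
\]
The function $f$ is continuous and positive, with $f(0)=c_a^2+c_s^2$ and $\omega^2f(\omega)\to c_a^2+1$ at infinity. Hence $\|\cdot\|_f$ is equivalent to the norm of $H^1$. Our first result identifies the exponents of both tails. They do not depend on $\beta$, and they depend on $F$ only through $\theta$.

\begin{theorem}\label{exist}
The sequence $\{\hat X^n(0)\}$ is tight. Every weak limit point $W$ satisfies
\[
\lim_{y\to\infty}y^{-2}\log\PP(\pm W>y)=-J_\pm,
\]
where
\begin{equation}\label{var}
J_\pm=\inf\Big\{\tfrac12\|x-\kappa*x^+\|_f^2:\ x\in H^1,\ x(0)=\pm1\Big\}\in(0,\infty).
\end{equation}
\end{theorem}

To evaluate \eqref{var}, let $u=\sum_{j\ge1}g^{*j}$ be the renewal density of the service times. For $t\ge0$ put
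\begin{equation}\label{psi}
\varphi(t)=1+\int_0^te^{\theta s}(u(s)-1)\D s,\qquad \ell(t)=\frac{1-e^{-\theta t}}\theta,\qquad \psi(t)=\ell(t)+e^{-\theta t}\varphi(t),
\end{equation}
and let $\psi(t)=0$ for $t<0$. Let $S_e$ have density $\bar G$, and define
\[
v(\tau)=\int_0^\tau e^{-2\theta t}\big(c_a^2-1+2\varphi(t)\big)\D t,\qquad \gamma(\tau)=\var\psi(\tau-S_e),\qquad \bar v=v+(c_a^2-1)^+\gamma .
\]
Note that $\bar v=v$ when $c_a\le1$. By Fubini's theorem,
\begin{equation}\label{vinf}
v(\infty)=\frac{c_a^2+1}{2\theta}+\frac1\theta\int_0^\infty e^{-\theta s}(u(s)-1)\D s
=\frac{c_a^2-1}{2\theta}+\frac1{\theta(1-\E e^{-\theta S})}-\frac1{\theta^2}.
\end{equation}

\begin{theorem}\label{closed}\hfill
\begin{itemize}
\item[\rm(i)] We always have $J_+\ge1/(2\sup_{\tau>0}\bar v(\tau))$.
\item[\rm(ii)] If $\bar v(\tau)\le v(\infty)$ for all $\tau>0$, or if $u$ is nonincreasing, then $J_+=1/(2v(\infty))$.
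\end{itemize}
\end{theorem}

In case (ii), an optimal path in \eqref{var} is nonnegative on all of $(-\infty,0]$. In the next theorem an optimal path is nonpositive before time $-\tau$, and the queue builds up only after that time.

\begin{theorem}\label{poisson}
Let $c_a=1$. Then $J_-=1/2$. Suppose further that $v$ attains its supremum at a finite $\tau$, and that
\begin{equation}\label{feas}
\Phi(y):=\int_0^\infty\big(\psi(\tau-s)-\ell(\tau)\big)\bar G(s+y)\D s\ge0\quad\text{for all }y\ge0 .
\end{equation}
Then $J_+=1/(2v(\tau))$. Condition \eqref{feas} holds whenever $v$ is nonincreasing on $[\tau,\infty)$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $G$ and $c_a$, and let $h=g/\bar G$ be the hazard rate.
\begin{itemize}
\item[\rm(i)] If $h$ is nonincreasing, then \eqref{intro-formula} holds for every $\theta>0$.
\item[\rm(ii)] If $G$ has an exponential moment, in particular if it is of phase type, then \eqref{intro-formula} holds for all sufficiently small $\theta$.
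\item[\rm(iii)] If $c_a=1$ and $u-1$ does not change sign, then $J_+=1/(2\sup_\tau v(\tau))$ for every $\theta>0$. This covers all phase-type distributions with two phases.
\item[\rm(iv)] Let $c_a=1$, and let $h$ be nondecreasing and not constant. For all sufficiently large $\theta$, the function $\varphi$ has a first zero $\tau$, and $J_+=1/(2v(\tau))<1/(2v(\infty))$.
\item[\rm(v)] In all cases, $J_+\sim\theta/(c_a^2+c_s^2)$ as $\theta\downarrow0$.
\end{itemize}
\end{corollary}

By (v), the value conjectured in \cite{DH13} is always correct to first order in $\theta$.

\begin{example}
Let arrivals be Poisson. For two-phase hyperexponential service times with rates $\mu_1,\mu_2$, part (i) gives, for every $\theta>0$,
\[
J_+=\frac{\theta(\theta+\mu_1\mu_2)}{2(\theta+\mu_1+\mu_2-1)}.
\]
For two-phase Erlang service times, $u(t)=1-e^{-4t}$ and $v(\infty)=(\theta+3)/(\theta(\theta+4))$. The function $\varphi(t)=1-\int_0^te^{(\theta-4)s}\D s$ has a zero exactly when $\theta>3$. The zero is $\tau=\log(\theta-3)/(\theta-4)$, read as $1$ when $\theta=4$, and $v(\tau)-v(\infty)=\theta^{-1}\int_\tau^\infty e^{-(\theta+4)s}\D s$. Thus (iii) gives
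\[
J_+=\frac{\theta(\theta+4)}{2(\theta+3)}\quad\text{if }\theta\le3,\qquad\qquad
J_+=\frac{\theta(\theta+4)}{2\big(\theta+3+e^{-(\theta+4)\tau}\big)}\quad\text{if }\theta>3 .
\]
\end{example}

\section{Proofs}\label{sec:proofs}

Besides the usual limit theorems for martingales and renewal processes, we use three known results.
\begin{itemize}
\item[(K1)] For a density with mean $1$ and finite variance, $u-1$ is integrable on $[0,\infty)$, with integral $(c_s^2-1)/2$. If $G$ has an exponential moment, then $\int_0^\infty e^{\epsilon s}|u(s)-1|\D s<\infty$ for some $\epsilon>0$. See \cite{Stone} and \cite[Chapters V--VII]{Asm}.
\item[(K2)] If $h$ is nonincreasing, then $u$ has a nonincreasing version \cite{Brown}.
\item[(K3)] Let $Y$ be a centered Gaussian element of a separable Banach space. As $y\to\infty$, $Y/y$ satisfies the large deviation principle with speed $y^2$. The rate function is good; it is half the squared norm on the Cameron--Martin space, and infinite elsewhere \cite[Section 3.4]{DS}.
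\end{itemize}
Sections \ref{sec:decomp} and \ref{sec:limit} derive the limit equation, and Section \ref{sec:ld} deduces Theorem \ref{exist}. The remaining subsections are deterministic. The letter $C$ denotes finite constants that do not depend on $n$.

\subsection{Decomposition of $\hat Q^n-\hat I^n$}\label{sec:decomp}

Define
\[
M^n(t)=\frac1{\sqrt n}\sum_{k\in\cla:\,b_k\le t}\big(1_{\{S_k>t-b_k\}}-\bar G(t-b_k)\big),\qquad Z^n=\hat N^n-g*\hat N^n+M^n-\beta^n .
\]

\begin{lemma}
Almost surely,
\begin{equation}\label{balance}
\hat Q^n-\hat I^n=Z^n+g*\hat Q^n-(\hat R^n-g*\hat R^n).
\end{equation}
\end{lemma}
\begin{proof}
Entries into service are obtained by thinning and shifting the arrivals, so they form a stationary point process of intensity at most $\lambda^n$. By the ergodic theorem $N^n$, $R^n$, $K^n$, and hence $Q^n$, grow at most linearly, and all the convolutions are finite. Since $\sum_{k\in\cla:\,b_k\le t}\bar G(t-b_k)=K^n(t)-(g*K^n)(t)$, the number of busy servers is
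\[
n-I^n=K^n-g*K^n+\sqrt n\,M^n .
\]
Substitute $K^n=N^n-R^n-Q^n$, and use that $G$ has mean one.
\end{proof}

\begin{lemma}\label{noise-bound}
We have $\E\|Z^n\|_{0,1}\le C$.
\end{lemma}
\begin{proof}
Doob's inequality for the sums of inter-arrival times gives the standard estimate $\E\|\hat N^n\|_{0,1}\le C$. By stationarity,
\begin{equation}\label{Nbound}
\E\|\hat N^n\|_{-s,s}\le C(1+s),\qquad s\ge0,
\end{equation}
which bounds $\hat N^n-g*\hat N^n$.

Both $b_k$ and $\{k\in\cla\}$ are measurable with respect to $\clf_{k-1}\vee\sigma(d_k)$, and $S_k$ is independent of this $\sigma$-field. So the terms of $M^n(t)$ are martingale differences in $k$, and $\E M^n(0)^2\le\lambda^n/n$. For the increments of $M^n$ we use the decomposition of \cite{KP}. Let $\zeta_k(y)=1_{\{S_k\le y\}}-\int_0^{y^+\wedge S_k}h(s)\D s$. For $y\ge0$,
\[
1_{\{S_k>y\}}-\bar G(y)=-\zeta_k(y)-\int_0^y\big(1_{\{S_k>s\}}-\bar G(s)\big)h(s)\D s,
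\]
where integrals against $h$ are restricted to $\{\bar G>0\}$. Summing over $k$ gives, for $t\ge0$,
\begin{equation}\label{KP}
M^n(t)-M^n(0)=-D^n(t)-\int_0^\infty V^n_s(t)h(s)\D s,
\end{equation}
with
\[
D^n(t)=\frac1{\sqrt n}\sum_{k\in\cla}\big(\zeta_k(t-b_k)-\zeta_k(-b_k)\big),\qquad
V_s^n(t)=\frac1{\sqrt n}\sum_{k\in\cla:\,-s<b_k\le t-s}\big(1_{\{S_k>s\}}-\bar G(s)\big).
\]
As $b_k$ is nondecreasing, Doob's inequality in $k$ gives
\begin{equation}\label{Vbound}
\E\|V_s^n\|_{0,T}^2\le4T(\lambda^n/n)\bar G(s).
\end{equation}
Since $\int\bar G^{1/2}h=2$, this bounds the integral in \eqref{KP}.

Consider the filtration generated by all arrival and patience times, together with the service entries and completions up to time $t$. By \eqref{fcfs}, $S_k$ affects this information only through $(b_k+S_k)\wedge t$. Hence each $1_{\{k\in\cla\}}\zeta_k(\cdot-b_k)$ is a martingale for it. No two of them jump together, because $G$ is continuous. So $D^n$ is a martingale with jumps of size $n^{-1/2}$, and
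\begin{equation}\label{bracket}
\langle D^n\rangle(t)=\int_0^\infty\frac{K^n(t-s)-K^n(-s)}n\,g(s)\D s+\frac1{\sqrt n}\int_0^\infty V_s^n(t)h(s)\D s .
\end{equation}
This has mean at most $t\lambda^n/n$, and Doob's inequality completes the proof.
\end{proof}

\begin{lemma}\label{moment}
We have $\E\hat R^n(1)\le C$ and $\E\|\hat Q^n\|_{0,1}\le C$.
\end{lemma}
\begin{proof}
Let $L=\hat R^n+\hat Q^n=(N^n-K^n)/\sqrt n$. By \eqref{balance}, $L=Z^n+g*L+\hat I^n$. Put
\[
\Lambda(t)=\sup_{s\le t}\,(L(s)+s).
\]
The process $Q^n$ is stationary, and its oscillation over $[0,1]$ is integrable. Therefore $Q^n(s)=o(|s|)$ almost surely, and $\Lambda$ is finite.

Let $L^*$ be the maximum of $L$ over $[0,1/2]$, and suppose that $L^*>\Lambda(0)$. Then $L^*$ is first attained at an upward jump time $t\in(0,1/2]$. At this time an arriving customer has to wait, so $\hat I^n(t)=0$. Since $L(t-s)\le\Lambda(0)+s$ for $s\ge t$,
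\[
L^*\le Z^n(t)+G(t)L^*+\bar G(t)\Lambda(0)+1 .
\]
We have $\bar G(1/2)>0$ because $G$ has mean one. In all cases, therefore,
\[
0\le\Lambda(1/2)-\Lambda(0)\le\frac12+\frac{\|Z^n\|_{0,1}+1}{\bar G(1/2)} .
\]
The process $\Lambda(t)-t-\hat R^n(t)$ is stationary. Its increment over $[0,1/2]$ is integrable, and so has mean zero, as one sees by truncating the process. Lemma \ref{noise-bound} now gives the first bound.

By Assumption \ref{patience}, $y(1-F(y))\le CF(y)$ for all $y\ge0$. Since $d_k$ is independent of $\clf_{k-1}$, Campbell's formula gives
\[
\E Q^n(0)=\E\sum_{0<t_k\le1}w_k(1-F(w_k))\le C\,\E\sum_{0<t_k\le1}F(w_k)=C\,\E R^n(1).
\]
Thus $\E\hat Q^n(0)\le C$, and $\|Q^n\|_{0,1}\le Q^n(0)+N^n(1)$ is integrable. By \eqref{compl}, \eqref{balance} and the monotonicity of $R^n$, we have $\hat Q^n\le|Z^n|+g*\hat Q^n$. Write $g=g_1+g_2$ with $g_1,g_2\ge0$, where $g_1$ is bounded with compact support and $\int g_2\le1/2$. By stationarity,
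\[
\E\|\hat Q^n\|_{0,1}\le\E\|Z^n\|_{0,1}+C\,\E\hat Q^n(0)+\tfrac12\E\|\hat Q^n\|_{0,1},
\]
and the second bound follows.
\end{proof}

\subsection{Weak limits of $\hat X^n$}\label{sec:limit}

\begin{lemma}\label{noise}
We have $Z^n\Go Z$, where $Z$ is a continuous stationary Gaussian process with mean $-\beta$ and covariance
\[
\rho(t)=\int_0^\infty\big(c_a^2\bar G(y)+G(y)\big)\bar G(y+|t|)\D y .
\]
Moreover, $\tilde\rho=f$.
\end{lemma}
\begin{proof}
The renewal functional central limit theorem gives $\hat N^n\Go c_aB$, with $B$ a two-sided Brownian motion. Truncating the convolution by means of \eqref{Nbound}, we get
\[
\hat N^n-g*\hat N^n\Go c_a\int_{-\infty}^{\,\cdot}\bar G(\cdot-s)\D B(s).
\]
By Lemma \ref{moment} and \eqref{Nbound},
\begin{equation}\label{fluid}
n^{-1}(K^n(t)-K^n(s))\to t-s\quad\text{in }L^1,
\end{equation}
and by monotonicity the convergence is locally uniform in probability.

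The martingale differences that make up $M^n(t)$ are bounded by $n^{-1/2}$. For $t\le t'$, their conditional covariances at $t$ and $t'$ add up to
\[
\frac1n\int_{(-\infty,t]}G(t-s)\bar G(t'-s)\D K^n(s)\ \to\ \int_0^\infty G(y)\bar G(y+t'-t)\D y
\]
in probability, by \eqref{fluid} and the bound on the intensity of $K^n$. All arrival times are measurable with respect to every $\clf_k$, so the martingale central limit theorem can be applied conditionally on them. It shows that the finite-dimensional distributions of $M^n$ converge, jointly with $\hat N^n$, to those of a centered Gaussian process with this covariance, independent of $B$.

For tightness we use \eqref{KP}. By \eqref{Vbound}, \eqref{bracket} and \eqref{fluid}, $\langle D^n\rangle(t)\to t$, so $D^n$ is $C$-tight. For fixed $s$, the customers who enter service after time $-s$ have i.i.d.\ service times. Thus $V_s^n$ is a centered random walk under the time change \eqref{fluid}, and it is $C$-tight by Donsker's theorem. By \eqref{Vbound}, its expected modulus of continuity over intervals of length $\delta$ in $[0,T]$ is at most $C\bar G(s)^{1/2}$, and tends to zero as $n\to\infty$ and then $\delta\downarrow0$. Dominated convergence shows that the integral in \eqref{KP} is $C$-tight. Stationarity extends this to all compact intervals.

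Finally, $\rho(t)=\E(S-|t|)^++(c_a^2-1)\int_0^\infty\bar G(y)\bar G(y+|t|)\D y$. Its transform is
\[
\omega^{-2}\big(2(1-{\rm Re}\,\tilde g)+(c_a^2-1)|1-\tilde g|^2\big)=f.\qedhere
\]
\end{proof}

\begin{proposition}\label{limit}
The sequence $(\hat X^n,Z^n)$ is $C$-tight. For every limit point $(X,Z)$, almost surely $X$ grows at most linearly and
\begin{equation}\label{eq}
X=Z+\kappa*X^+\quad\text{on }\RR .
\end{equation}
\end{proposition}
\begin{proof}
No customer after $k$ enters service before $b_k$, and no customer up to $k$ is waiting at time $b_k$. Hence
\begin{align}
Q^n(t_k+y)&\ge(N^n-R^n)(t_k+y)-(N^n-R^n)(t_k),\qquad 0\le y<w_k,\label{snap1}\\
Q^n(b_k)&\le N^n(b_k)-N^n(t_k).\label{snap2}
\end{align}
Fix $T>1$, and let $\Omega^n=\max\{\sqrt n\,w_k:|t_k|\le T\}$. If $\Omega^n>A$ and $n\ge A^2$, then \eqref{snap1} with $y=A/\sqrt n$ gives
\[
A\lambda^n/n\le\|\hat Q^n\|_{-T,T+1}+2\|\hat N^n\|_{-T,T+1}+2\|\hat R^n\|_{-T,T+1}.
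\]
By Lemma \ref{moment}, $\{\Omega^n\}$ is tight.

The variables $1_{\{d_k\le w_k\}}-F(w_k)$ are martingale differences. By Doob's inequality, the largest absolute partial sum over $|t_k|\le T$ has second moment at most $8T\,\E R^n(1)=O(\sqrt n)$, so it is $o_{\PP}(\sqrt n)$. Together with Assumption \ref{patience}, this gives
\begin{equation}\label{Rsum}
\hat R^n(t)-\hat R^n(s)=\frac\theta n\sum_{s<t_k\le t}\sqrt n\,w_k+o_{\PP}(1),
\end{equation}
uniformly in $-T\le s\le t\le T$. Hence $\hat R^n$ is $C$-tight. So is $g*\hat R^n$, because the bound $\E|\hat R^n(t)|\le C|t|$ lets us truncate the convolution.

If $g_0\in C_c^1(0,\infty)$, then $g_0*\hat Q^n$ is $C$-tight by Lemma \ref{moment}, and $\E\|(g-g_0)*\hat Q^n\|_{0,1}\le C\int|g-g_0|$. So $g*\hat Q^n$ is $C$-tight. By \eqref{balance} and Lemma \ref{noise}, $\hat Q^n-\hat I^n$ is $C$-tight, and so is its positive part $\hat Q^n$. Now \eqref{snap2}, and \eqref{snap1} with $y\uparrow w_k$, yield
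\begin{equation}\label{snapshot}
\max_{|t_k|\le T}\big|\sqrt n\,w_k-\hat Q^n(t_k)\big|\Go0 .
\end{equation}

Let $(X,Z)$ be a limit point of $(\hat Q^n-\hat I^n,Z^n)$. By \eqref{Rsum} and \eqref{snapshot}, $\hat R^n$ converges jointly to $\theta\int_0^{\,\cdot}X^+(s)\D s$. Therefore $\hat R^n-g*\hat R^n$ converges to $\theta\bar G*X^+$. The approximations above allow us to pass to the limit in \eqref{balance}, which gives \eqref{eq}. Lemma \ref{moment} and \eqref{eq} give $\E\|X\|_{0,1}<\infty$, and the growth bound follows by stationarity.

It remains to compare $X^n$ with $Q^n-I^n$. Their difference counts the waiting customers who will abandon. Since $b_k$ is nondecreasing, with probability tending to one every such customer present at a time $t\in[-T+1,T]$ arrived in $[t-\Omega^n/\sqrt n,t]$. As $\hat R^n$ is $C$-tight, $\hat X^n-(\hat Q^n-\hat I^n)\Go0$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}\label{sec:ld}

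Let $\BB$ be the separable Banach space of continuous $z:\RR\to\RR$ with $z(t)=o(|t|)$ at infinity, normed by $\|z\|_\BB=\sup_t|z(t)|/(1+|t|)$. For $z\in\BB$, let $\cls(z)$ be the set of continuous $x$ of at most linear growth that satisfy
\begin{equation}\label{det}
x=z+\kappa*x^+ .
\end{equation}

\begin{proposition}\label{map}\hfill
\begin{itemize}
\item[\rm(i)] If $z_j\to z$ in $\BB$ and $x_j\in\cls(z_j)$, then a subsequence of $\{x_j\}$ converges locally uniformly to an element of $\cls(z)$.
\item[\rm(ii)] If $z$ vanishes on a half-line $(-\infty,a]$, then $\cls(z)$ has at most one element.
\item[\rm(iii)] If $z\in H^1$ and $x\in\cls(z)$, then $x\in H^1$ and $\|x\|_{H^1}\le C\|z\|_{H^1}$.
\item[\rm(iv)] If $z\in H^1$, then every bounded continuous solution of \eqref{det} on $(-\infty,0]$ extends to an element of $\cls(z)$.
\end{itemize}
\end{proposition}
The proof is given in the Appendix.

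\begin{proof}[Proof of Theorem \ref{exist}]
Proposition \ref{limit} gives tightness, and shows that $W$ has the law of $X(0)$ for some $X\in\cls(Z)$. If $x\in H^1$, then $x-\kappa*x^+\in H^1$, so $J_\pm<\infty$. Since $|x(0)|\le\|x\|_{H^1}$, Proposition \ref{map}(iii) gives $J_\pm>0$.

By Lemma \ref{noise}, $Z+\beta$ is a centered Gaussian element of $\BB$. Its Cameron--Martin space is the reproducing kernel space of $\rho$, which is $(H^1,\|\cdot\|_f)$. The constant $\beta/y$ tends to zero in $\BB$. So by (K3), $Z/y$ satisfies the large deviation principle with rate function $\frac12\|\cdot\|_f^2$. Also $X/y\in\cls(Z/y)$, by positive homogeneity.

The set $E_\pm=\{z:\pm x(0)\ge1\text{ for some }x\in\cls(z)\}$ is closed, by Proposition \ref{map}(i). By (iii) and homogeneity, the infimum of the rate function over $E_\pm$ is $J_\pm$. Since $\PP(\pm W>y)\le\PP(Z/y\in E_\pm)$, the upper bound follows.

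For the lower bound, let $x\in H^1$ have compact support and $\pm x(0)>1$, and put $z=x-\kappa*x^+$. By (ii), $\cls(z)=\{x\}$. By (i), $z$ has an open neighborhood $O$ such that $\pm x_1(0)>1$ whenever $z_1\in O$ and $x_1\in\cls(z_1)$. Hence
\[
\liminf_{y\to\infty}y^{-2}\log\PP(\pm W>y)\ge\liminf_{y\to\infty}y^{-2}\log\PP(Z/y\in O)\ge-\tfrac12\|z\|_f^2 .
\]
For general $x\in H^1$, take smooth cutoffs $\chi_T=\chi(\cdot/T)$ with $0\le\chi\le1$ and $\chi=1$ near zero. Then $\chi_Tx\to x$ and $(\chi_Tx)^+=\chi_Tx^+\to x^+$ in $H^1$. So the infimum of $\frac12\|z\|_f^2$ over the paths just considered is $J_\pm$.
\end{proof}

\subsection{An energy inequality}

Let $\mu$ be the measure ${\rm d}r\,g(s)\D s$ on $\RR\times[0,\infty)$. We think of $r$ as the time of entry into service and of $s$ as the service time. The customers in service at time $t$ correspond to
\[
\Delta_t=\{(r,s):r\le t<r+s\}.
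\]
We have $\mu(\Delta_t)=1$, and on $\Delta_t$ the residual time $r+s-t$ has density $\bar G$.

A \emph{control} is a pair $\alpha\in L^2(\RR)$, $m\in L^2(\mu)$ with $\int m(r,s)g(s)\D s=0$ for almost every $r$. Its \emph{cost} is $\int\alpha^2+\int m^2\D\mu$, and it produces the path
\begin{equation}\label{control}
z(t)=\int_{\Delta_t}\big(c_a\alpha(r)+m(r,s)\big)\D\mu .
\end{equation}
This is the inner product of $(\alpha,m)$ with the control
\[
\big(c_a\bar G(t-r)1_{\{r\le t\}},\ 1_{\Delta_t}(r,s)-\bar G(t-r)1_{\{r\le t\}}\big).
\]
Two such controls, taken at times $t$ and $t'$, have inner product $\rho(t-t')$. By the standard description of a reproducing kernel space, the paths \eqref{control} are exactly the elements of $H^1$, and $\|z\|_f^2$ is the least cost of a control that produces $z$.

Fix a control and its path $z$. We call $(q,p)$ a \emph{switching pair} for $z$ if $q,p\in H^1(-\infty,0]$ and
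\[
qp=0,\qquad q-p=z+\kappa*q\qquad\text{on }(-\infty,0].
\]
The main example is $(x^+,x^-)$ for a solution $x\in H^1$ of \eqref{det}, but it will matter that no signs are prescribed. For $r,t\le0$, define
\[
\eta=c_a\alpha-q'-\theta q,\qquad \pi(r,s)=\eta(r)+m(r,s),\qquad \xi(t)=\int_0^\infty\pi(t-s,s)g(s)\D s .
\]
All three are square integrable. The functions $\eta$ and $\xi$ are the centered rates of entry into and exit from service.

\begin{lemma}\label{energy}
For $t\le0$ we have $\int_{\Delta_t}\pi\D\mu=-p(t)$, and $\eta=\xi$ almost everywhere on $\{p=0\}$. Moreover,
\begin{equation}\label{en}
\int_{\Delta_t}\pi^2\D\mu\le c_a^2\int_{-\infty}^t\alpha^2\,1_{\{p\ne0\}}\D r+\int_{\{r\le t\}}m^2\D\mu .
\end{equation}
\end{lemma}
\begin{proof}
Since $\bar G*q'=q-g*q$,
\[
\int_{\Delta_t}\pi\D\mu=z(t)-\big(\bar G*(q'+\theta q)\big)(t)=(z+\kappa*q-q)(t)=-p(t).
\]
For $t'<t$ we have $1_{\Delta_t}-1_{\Delta_{t'}}=1_{\{t'<r\le t\}}-1_{\{t'<r+s\le t\}}$. Integrating $\pi$ against this gives $p'=\xi-\eta$. The second claim follows, because $p'=0$ almost everywhere on $\{p=0\}$.

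Next, $\Delta_t=\{r\le t\}\setminus\{r+s\le t\}$. We use that $m$ is centered on the first set, and Jensen's inequality on the second, to get
\[
\int_{\Delta_t}\pi^2\D\mu\le\int_{-\infty}^t(\eta^2-\xi^2)\D r+\int_{\{r\le t\}}m^2\D\mu .
\]
On $\{p=0\}$ the integrand $\eta^2-\xi^2$ vanishes. On the open set $\{p\ne0\}$ we have $q=0$, and so $\eta=c_a\alpha$. This proves \eqref{en}.
\end{proof}

By \eqref{psi}, $\psi(t)=e^{-\theta t}+\int_0^te^{-\theta(t-s)}u(s)\D s$ for $t\ge0$. Hence
\begin{equation}\label{ren}
\psi(t)-(g*\psi)(t)=e^{-\theta t},\qquad t\ge0 .
\end{equation}
By the key renewal theorem, $\psi$ is bounded and tends to $1/\theta$. In particular, $\gamma(\tau)\to0$ as $\tau\to\infty$. Define
\[
\Gamma_\tau(r,s)=\ell(\tau)-\psi(-r-s),\qquad \Gamma(r,s)=(g*\psi)(-r)-\psi(-r-s).
\]

\begin{lemma}\label{dual}
For $0<\tau<\infty$,
\begin{equation}\label{norms}
\int_{\Delta_{-\tau}}\Gamma_\tau^2\D\mu=\gamma(\tau),\qquad c_a^2\int_{-\tau}^0e^{2\theta r}\D r+\int_{\{-\tau<r\le0\}}\Gamma^2\D\mu=v(\tau)-\gamma(\tau).
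\end{equation}
If $(q,p)$ is a switching pair for $z$ with $p=0$ on $[-\tau,0]$, then
\begin{equation}\label{identity}
q(0)-e^{-\theta\tau}q(-\tau)=\int_{\Delta_{-\tau}}\Gamma_\tau\pi\D\mu+c_a\int_{-\tau}^0e^{\theta r}\alpha(r)\D r+\int_{\{-\tau<r\le0\}}\Gamma m\D\mu
\end{equation}
and
\begin{equation}\label{key}
q(0)-e^{-\theta\tau}q(-\tau)\le\sqrt{\bar v(\tau)}\,\|z\|_f .
\end{equation}
If $p=0$ on all of $(-\infty,0]$, then \eqref{key} holds with $v$ in place of $\bar v$.
\end{lemma}
\begin{proof}
Every bounded $\phi$ that vanishes on $(-\infty,0)$ satisfies $\E\phi(\tau-S_e)=\int_0^\tau(\phi-g*\phi)$. For $\phi=\psi$, \eqref{ren} gives
\begin{equation}\label{mean}
\E\psi(\tau-S_e)=\ell(\tau),
\end{equation}
which proves the first formula in \eqref{norms}. For $\phi=\psi^2$ we get $\gamma(\tau)=\int_0^\tau(\psi^2-g*\psi^2)-\ell(\tau)^2$. The integral of $\Gamma^2$ in \eqref{norms} is $\int_0^\tau(g*\psi^2-(g*\psi)^2)$. By \eqref{ren}, the sum of these two quantities is
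\[
\int_0^\tau\big(2e^{-\theta t}\psi(t)-e^{-2\theta t}\big)\D t-\ell(\tau)^2=\int_0^\tau e^{-2\theta t}(2\varphi(t)-1)\D t .
\]
This gives the second formula.

By Lemma \ref{energy}, $\eta=\xi$ on $(-\tau,0)$. Therefore
\begin{align*}
\int_{-\tau}^0\psi(-t)\eta(t)\D t&=\int_{\{-\tau<r+s\le0\}}\psi(-r-s)\pi\D\mu\\
&=\int_{\Delta_{-\tau}}\psi(-r-s)\pi\D\mu+\int_{-\tau}^0(g*\psi)(-r)\eta(r)\D r+\int_{\{-\tau<r\le0\}}\psi(-r-s)m\D\mu .
\end{align*}
Move the middle term to the left and apply \eqref{ren}. Since $\int_{\Delta_{-\tau}}\pi\D\mu=0$ and $m$ is centered,
\[
\int_{-\tau}^0e^{\theta t}\eta(t)\D t=-\int_{\Delta_{-\tau}}\Gamma_\tau\pi\D\mu-\int_{\{-\tau<r\le0\}}\Gamma m\D\mu .
\]
This proves \eqref{identity}, because $(e^{\theta t}q)'=e^{\theta t}(c_a\alpha-\eta)$.

Now choose a control of least cost. Let $V_1$ and $V_2$ be the parts of its cost incurred for $r\le-\tau$ and for $-\tau<r\le0$. By \eqref{en}, $\int_{\Delta_{-\tau}}\pi^2\D\mu\le cV_1$ with $c=\max\{1,c_a^2\}$, and we may take $c=1$ if $p\equiv0$. By \eqref{norms} and the Cauchy--Schwarz inequality, the right side of \eqref{identity} is at most
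\[
\sqrt{c\gamma(\tau)V_1}+\sqrt{(v(\tau)-\gamma(\tau))V_2}\le\sqrt{v(\tau)+(c-1)\gamma(\tau)}\,\|z\|_f .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{closed} and \ref{poisson}}

We begin with two observations. First, the function
\begin{equation}\label{symbol}
1-\tilde\kappa(\omega)=\frac{1-\tilde g(\omega)}{i\omega}\,(i\omega+\theta)
\end{equation}
is continuous, has no zero, and tends to one at infinity. So for $z\in H^1$, the linear equation $q=z+\kappa*q$ has a solution $q_z\in H^1$, and $(q_z,0)$ is a switching pair.

Second, suppose that a control of cost $V>0$ has a switching pair with $q,p\ge0$ and $q(0)=V$. Then $x=q-p$ solves \eqref{det} on $(-\infty,0]$. By Proposition \ref{map}(iii) and (iv), it extends to a solution in $H^1$. Using $x/V$ in \eqref{var}, we obtain
\begin{equation}\label{upper}
J_+\le1/(2V).
\end{equation}

\begin{proof}[Proof of Theorem \ref{closed}]
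(i) Let $x\in H^1$ with $x(0)=1$. Put $z=x-\kappa*x^+$, $q=x^+$, $p=x^-$ and $\tau=\inf\{t>0:x(-t)\le0\}$. If $\tau<\infty$, then \eqref{key} gives $1\le\bar v(\tau)\|z\|_f^2$. If $\tau=\infty$, then $p=0$ on $(-\infty,0]$, and letting the horizon in \eqref{key} tend to infinity gives $1\le v(\infty)\|z\|_f^2$. This proves (i).

(ii) We first show that $J_+\ge1/(2v(\infty))$. Under the first hypothesis this follows from (i). Suppose instead that $u$ is nonincreasing. Then $u$ decreases to $1$, so $u(s)-1=\nu((s,\infty))$ almost everywhere, for a nonnegative measure $\nu$ on $(0,\infty)$. Also $\varphi\ge1$, so $v$ is increasing.

Keep the notation of (i). Only the case $\tau<\infty$ needs an argument. The function $y=q-q_z$ satisfies $y-\kappa*y=p$. By (K1), $u-1$ is integrable, and its transform is $\tilde g/(1-\tilde g)-1/(i\omega)$. So \eqref{symbol} gives
\[
y'+\theta y=p'+p+(u-1)*p' .
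\]
For almost every $t\in(-\tau,0)$, Fubini's theorem shows that the right side equals
\[
\int\big(p(t)-p(t-s)\big)\,\nu({\rm d}s)=-\int p(t-s)\,\nu({\rm d}s)\le0 .
\]
Thus $y(0)-e^{-\theta\tau}y(-\tau)\le0$. Applying Lemma \ref{dual} to $(q_z,0)$, we get
\[
1=q(0)-e^{-\theta\tau}q(-\tau)\le q_z(0)-e^{-\theta\tau}q_z(-\tau)\le\sqrt{v(\tau)}\,\|z\|_f\le\sqrt{v(\infty)}\,\|z\|_f .
\]

For the reverse bound, note that $v\le v(\infty)$ under either hypothesis. Take the control $\alpha(r)=c_ae^{\theta r}$, $m=\Gamma$ for $r\le0$, and zero for $r>0$. By \eqref{norms}, its cost is $v(\infty)$. Let $z$ be its path, and let $\tau\to\infty$ in \eqref{identity} for the pair $(q_z,0)$. The first term on the right tends to zero, because $\gamma(\tau)\to0$ and $\pi$ is square integrable. So $q_z(0)=v(\infty)$. For every $t>0$, Lemma \ref{dual} now gives
\[
v(\infty)-e^{-\theta t}q_z(-t)\le\sqrt{v(t)v(\infty)}\le v(\infty).
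\]
Hence $q_z\ge0$ on $(-\infty,0]$, and \eqref{upper} applies with $V=v(\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Let $x\in H^1$ with $x(0)=-1$, and take a control of least cost for $z=x-\kappa*x^+$. By Lemma \ref{energy} and $\mu(\Delta_0)=1$,
\[
1=\Big(\int_{\Delta_0}\pi\D\mu\Big)^2\le\int_{\Delta_0}\pi^2\D\mu\le\|z\|_f^2 .
\]
Equality holds for $x=-\rho$, since then $x^+=0$ and $\|\rho\|_f^2=\rho(0)=1$. So $J_-=1/2$.

Now let $\tau$ be as in the statement. Theorem \ref{closed}(i) gives $J_+\ge1/(2v(\tau))$. Define a control by
\[
\alpha+m=\Gamma_\tau1_{\Delta_{-\tau}}\quad\text{for }r\le-\tau,\qquad\qquad \alpha(r)=e^{\theta r},\ \ m=\Gamma\quad\text{for }-\tau<r\le0,
\]
and by zero for $r>0$. In the first range, $\alpha(r)$ is the mean of the right side with respect to $g(s)\D s$. By \eqref{norms}, the cost is $v(\tau)$. For $y\ge0$,
\[
z(-\tau-y)=\int_{\{r\le-\tau-y,\ r+s>-\tau\}}\Gamma_\tau\D\mu=-\Phi(y)\le0,
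\]
and $\Phi(0)=0$ by \eqref{mean}.

On $(-\infty,-\tau]$ put $p=-z$ and $q=0$. On $[-\tau,0]$ put $p=0$, and let $q$ solve the linear Volterra equation $q=z+\kappa*q$. Since $z(-\tau)=0$ and the resolvent of $\kappa$ is locally integrable, $(q,p)$ is a switching pair. For $r\le-\tau$ we have $\eta=\alpha$, so $\pi=\Gamma_\tau$ on $\Delta_{-\tau}$. Then \eqref{norms} and \eqref{identity} give $q(0)=v(\tau)$. For $0<t<\tau$, \eqref{key} gives
\[
v(\tau)-e^{-\theta t}q(-t)\le\sqrt{v(t)v(\tau)}\le v(\tau).
\]
Hence $q\ge0$, and \eqref{upper} applies with $V=v(\tau)$.

Finally, suppose that $v$ is nonincreasing on $[\tau,\infty)$. Then $\varphi\le0$, and so $\psi\le\ell$, on this interval. Using \eqref{mean} at $\tau+y$, and the fact that $\ell$ is increasing,
\begin{align*}
\Phi(y)&=\ell(\tau+y)-\ell(\tau)-\int_0^y\big(\psi(\tau+y-s)-\ell(\tau)\big)\bar G(s)\D s\\
&\ge\big(\ell(\tau+y)-\ell(\tau)\big)\Big(1-\int_0^y\bar G(s)\D s\Big)\ge0 .\qedhere
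\end{align*}
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

In this subsection, constants do not depend on $\theta$ or $\tau$.

(i) This follows from (K2), Theorem \ref{closed}(ii) and \eqref{vinf}.

(ii) By (K1), there is $T_0$ such that, for all small $\theta$, we have $|\varphi|\le C$ everywhere and $c_a^2-1+2\varphi\ge(c_a^2+c_s^2)/2$ on $[T_0,\infty)$. Hence, for every $\tau$,
\[
v(\infty)-v(\tau)\ge e^{-2\theta\tau}\Big(\frac{(c_a^2+c_s^2)e^{-2\theta T_0}}{4\theta}-CT_0\Big).
\]
By \eqref{psi}, $|\psi(\tau-s)-\ell(\tau)|\le(C+s)e^{-\theta(\tau-s)}$ for all $s\ge0$. As $S_e$ has an exponential moment, $\gamma(\tau)\le Ce^{-2\theta\tau}$ for small $\theta$. So $\bar v\le v(\infty)$ when $\theta$ is small enough, and Theorem \ref{closed}(ii) applies.

(iii) Here $v'(t)=2e^{-2\theta t}\varphi(t)$, $\varphi(0)=1$, and $\varphi$ is monotone. If $\varphi$ has no zero, apply Theorem \ref{closed}(ii). Otherwise apply Theorem \ref{poisson} at its first zero. With two phases, the phase of the renewal process is a two-state Markov chain, so $u(t)-1$ is a constant multiple of a single exponential.

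(iv) Since $G$ has mean one and $h$ is nondecreasing and not constant, there are $\delta>0$ and $u_0<1$ such that $h\le u_0$ on $[0,\delta]$. The value $u(t)$ is the mean of $h$ at the current age of the renewal process, so $u\le u_0$ on $[0,\delta]$. Thus $\varphi$ is strictly decreasing there. For large $\theta$ it has a zero $\tau$ with $\tau+1/\theta\le\delta$ and
\[
1+\theta\le e^{\theta\tau}\le1+\theta/(1-u_0).
\]
On $[\tau,\delta]$ we have $\varphi(t)\le-(1-u_0)(e^{\theta t}-e^{\theta\tau})/\theta$. Integrating $v'$ over $[\tau,\tau+1/\theta]$ gives
\[
v(\tau)-v(\delta)\ge c_1\theta^{-2}e^{-\theta\tau}\ge c_2\theta^{-3}
\]
with $c_1,c_2>0$. The function $\psi$ is bounded uniformly in $\theta\ge1$, and $v'(t)\le2e^{-\theta t}\psi(t)$. So $v(t)-v(\delta)\le Ce^{-\theta\delta}$ for $t\ge\delta$. For large $\theta$, therefore, $\tau$ maximizes $v$, and $v(\tau)>v(\infty)$.

It remains to check \eqref{feas}. Since $\psi'=u-\theta\psi$, the function $e^{\theta t}(\theta\psi(t)-u_0)$ is nonincreasing on $[0,\delta]$. It is positive at $\tau$ for large $\theta$, because $\theta\psi(\tau)=1-e^{-\theta\tau}\ge\theta/(1+\theta)$. Hence $\psi\ge\psi(\tau)=\ell(\tau)$ on $[0,\tau]$. So $\psi(\tau-s)-\ell(\tau)$ is nonnegative for $s\le\tau$ and negative for $s>\tau$. The ratio $\bar G(s+y)/\bar G(s)$ is nonincreasing in $s$, and consequently
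\[
\Phi(y)\ge\frac{\bar G(\tau+y)}{\bar G(\tau)}\,\Phi(0)=0 .
\]

(v) Use $x(t)=e^{-\theta|t|}$ in \eqref{var}. By \eqref{symbol},
\[
J_+\le\frac\theta\pi\int_\RR\frac{\chi(\theta y)}{1+y^2}\D y,\qquad\text{where}\quad \chi(\omega)=\frac{|1-\tilde g(\omega)|^2}{\omega^2f(\omega)} .
\]
The function $\chi$ is bounded and continuous, with $\chi(0)=1/(c_a^2+c_s^2)$. This gives the upper bound. For the lower bound, Fubini's theorem gives
\[
2\theta v(\tau)=(c_a^2+1)(1-e^{-2\theta\tau})+2\int_0^\infty(u(s)-1)\big(e^{-\theta s}-e^{-\theta(2\tau-s)}\big)1_{\{s\le\tau\}}\D s .
\]
The factor that multiplies $u(s)-1$ differs from $1-e^{-2\theta\tau}$ by at most $\min\{1,2\theta s\}$. By (K1), $2\theta v(\tau)\le c_a^2+c_s^2+o(1)$ uniformly in $\tau$. Also $|\psi-\ell|\le1+\int|u-1|$ on $[0,\infty)$. Since $\E S_e<\infty$,
\[
\gamma(\tau)\le\E\big(C+\min\{S_e,1/\theta\}\big)^2=o(1/\theta)
\]
uniformly in $\tau$. Theorem \ref{closed}(i) completes the proof. \qed

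\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{map}]
We have $\int(1+s)|\kappa(s)|\D s<\infty$, because $G$ has finite variance. Moreover $a_0:=\int\kappa^+<1$, since $\kappa^+\le g$, with strict inequality almost everywhere on $\{g>0\}$. If $x\in\cls(z)$, then $x^+\le z^++\kappa^+*x^+$. The kernel $(\kappa^+)^{*j}$ has mass $a_0^j$ and first moment at most $ja_0^{j-1}$. As $x$ grows at most linearly, iteration gives
\begin{equation}\label{pathwise}
x^+\le z^++\sum_{j\ge1}(\kappa^+)^{*j}*z^+ .\tag{A.1}
\end{equation}
Together with \eqref{det}, this yields $|x(t)|\le C\|z\|_\BB(1+|t|)$.

(i) By the last bound,
\[
|(\kappa*x_j^+)(t+\epsilon)-(\kappa*x_j^+)(t)|\le C\int_\RR|\kappa(s+\epsilon)-\kappa(s)|(1+|t|+|s|)\D s .
\]
The right side tends to zero with $\epsilon$, locally uniformly in $t$. So $\{x_j\}$ is locally bounded and locally equicontinuous. The Arzel\`a--Ascoli theorem and dominated convergence give the claim.

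(ii) By \eqref{pathwise} and \eqref{det}, every solution vanishes on $(-\infty,a]$. Choose $\epsilon>0$ with $\int_0^\epsilon|\kappa|<1$. Given the solution up to a time $t$, equation \eqref{det} on $[t,t+\epsilon]$ is the fixed point equation of a contraction in the supremum norm. Uniqueness follows one interval at a time.

(iii) By \eqref{pathwise}, $\|x^+\|_{L^2}\le\|z\|_{L^2}/(1-a_0)$, and then $\|x\|_{L^2}\le C\|z\|_{L^2}$ by \eqref{det}. Write $\kappa=\kappa_1+\kappa_2$, where $\kappa_1\in C_c^1(0,\infty)$ and $\int|\kappa_2|\le1/2$. Put $\delta_\epsilon x=x(\cdot+\epsilon)-x$. Since $|\delta_\epsilon(x^+)|\le|\delta_\epsilon x|$,
\[
\|\delta_\epsilon x\|_{L^2}\le|\epsilon|\,\|z'\|_{L^2}+|\epsilon|\,\|\kappa_1'\|_{L^1}\|x^+\|_{L^2}+\tfrac12\|\delta_\epsilon x\|_{L^2}.
\]
Thus $\|\delta_\epsilon x\|_{L^2}\le C|\epsilon|\,\|z\|_{H^1}$ for all $\epsilon$, which proves the claim.

(iv) The contraction used in (ii) extends $x$ to a continuous solution on $\RR$. For each $T$, the finite number $\sup_{t\le T}x^+(t)$ is at most $\sup|z|+a_0\sup_{t\le T}x^+(t)$. So $x^+$ is bounded, and by \eqref{det} so is $x$.
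\end{proof}

\end{document}
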